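\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exttheorem}{Theorem}
\renewcommand{\theexttheorem}{\Alph{exttheorem}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Hole}{\operatorname{Hole}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

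\begin{document}

\title[Omitted values of GAFs]{Omitted values and hole probabilities of\\ Gaussian analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Taylor series with independent complex Gaussian coefficients, making no regularity assumption on the variances. For every such series that is in $H^2$ and unbounded, we show that the probability of having no zero in the disk of radius $r$ is $\exp(-(1+o(1))M(r)^2/a_0^2)$. Here $M(r)$ is the expected maximum modulus and $a_0^2>0$ is the variance of the constant term. This follows from a covering theorem that holds for all Gaussian Taylor series: up to a small area, the image of a disk is a round disk of radius $M(r)$ whenever $M(r)$ is large compared with the standard deviation. We also prove that the hole probability is monotone in each coefficient and log-concave in the logarithms of the coefficients.
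\end{abstract}

\maketitle

\section{Introduction}

Since the work of Paley and Zygmund, a basic aim in the theory of random Taylor series has been to read the behavior of the function from the sizes of its coefficients. Several questions about the size of the function have answers that apply to every coefficient sequence, the best known being the boundedness criterion of Marcus and Pisier \cite{MP}. Less is known in this generality about the set of values of the function. An analytic function can be very large and still omit small values, so information about size does not transfer in an obvious way.

We consider \emph{Gaussian analytic functions} (GAFs)
\[
 G(z)=\sum_{n=0}^\infty a_n\xi_nz^n ,
\]
where $a_n\ge0$ and the $\xi_n$ are independent with density $\frac1\pi e^{-|z|^2}$ on $\C$. For $r$ smaller than the radius of convergence, put
\[
 \sigma(r)^2=\sum_{n\ge1}a_n^2r^{2n},\qquad M(r)=\E\max_{|z|\le r}|G(z)-G(0)| ,
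\]
and let $\Hole(r)$ be the event that $G$ has no zero in $\{|z|\le r\}$. Following Nishry and Paquette \cite{NP}, we call $G$ an \emph{$H^2$--GAF} if $\sum a_n^2<\infty$.

If $a_0>0$ and $G$ is almost surely bounded in the unit disk, then $\Pr[\Hole(r)]$ stays away from zero as $r\to1$. Unbounded $H^2$--GAFs form a large class, and its members can be very close to bounded. It is shown in \cite{NP} that many of them have bounded, and even vanishing, mean oscillation. For such a function the simplest way to create a hole is to make $|G(0)|$ slightly larger than $M(r)$, which has probability about $\exp(-M(r)^2/a_0^2)$. Our main result is that this is always optimal, including the constant in the exponent.

\begin{theorem}\label{thm:hole}
Let $G$ be an $H^2$--GAF with $a_0>0$ that is almost surely unbounded in the unit disk. Then
\[
 -\log\Pr[\Hole(r)]=(1+o(1))\,\frac{M(r)^2}{a_0^2},\qquad r\to1 .
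\]
Conditionally on $\Hole(r)$, the ratio $|G(0)|/M(r)$ tends to $1$ in probability.
\end{theorem}

The theorems of Dudley and Fernique express $M(r)$, up to absolute constants, as an entropy integral computed from the $a_n$ (see \cite{MP} or \cite[Chapter 15]{Kahane}). So Theorem \ref{thm:hole} gives the order of the exponent explicitly in all cases. For example, let $s_k^2=\sum_{2^k\le n<2^{k+1}}a_n^2$, and suppose that $G$ is dyadic-regular in the sense of \cite{NP}, which means that $s_k$ decreases. Suppose also that $\sum s_k^2<\infty=\sum s_k$. Then $G$ has vanishing mean oscillation by \cite{NP}. Theorem \ref{thm:hole} and the estimates for $M(r)$ in \cite[Chapters 7 and 8]{Kahane} give
\[
 -\log\Pr[\Hole(r)]\asymp a_0^{-2}\Bigl(\sum_{2^k\le 1/(1-r)}s_k\Bigr)^2 ,\qquad r\to1 .
\]

\subsection{The image of a GAF}
The core of the paper is the following covering theorem. It has no hypothesis on the coefficients, and it applies equally to polynomials and to entire functions.

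\begin{theorem}\label{thm:cover}
For every $\eps\in(0,1)$ there are $c_\eps,C_\eps>0$ with the following property. For every nonconstant GAF $G$, every $r>0$ below its radius of convergence, and every $w\in\C$ with $|w|\le(1-\eps)M(r)$,
\[
 \Pr\bigl[\,G(z)-G(0)\ne w\ \text{ for all }|z|\le r\,\bigr]\le C_\eps\exp\Bigl(-c_\eps\frac{M(r)^2}{\sigma(r)^2}\Bigr).
\]
\end{theorem}

Gaussian concentration gives a bound of this form for the probability that $\max|G-G(0)|<|w|$. Theorem \ref{thm:cover} says that the same bound holds for the probability of missing the single point $w$. Thus the image has a limit shape.

\begin{corollary}\label{cor:round}
If $M(r)/\sigma(r)\to\infty$, then the symmetric difference between the image of $\{|z|\le r\}$ under $G$ and the disk of radius $M(r)$ about $G(0)$ has expected area $o(M(r)^2)$.
\end{corollary}

Every unbounded $H^2$--GAF satisfies this hypothesis as $r\to1$.

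\subsection{Monotonicity and log-concavity}
The zero-free functions do not form a convex set, so the usual Gaussian inequalities do not apply to the hole event. They do form a pseudoconvex set, and this gives analogues of Anderson's inequality and of the (B)--theorem of \cite{CFM}. For a sequence $a=(a_n)$ with $a_0>0$ and radius of convergence greater than $1$, write $\mathcal P(a)=\Pr[\Hole(1)]$.

\begin{theorem}\label{thm:convex}
Let $a$ and $b$ be two such sequences.
\begin{enumerate}
\item[(i)] If $b_0\ge a_0$ and $b_n\le a_n$ for all $n\ge1$, then $\mathcal P(b)\ge\mathcal P(a)$.
\item[(ii)] For $0<s<1$ we have $\mathcal P\bigl((a_n^{1-s}b_n^s)_n\bigr)\ge\mathcal P(a)^{1-s}\mathcal P(b)^s$.
\end{enumerate}
In particular, for every GAF with $a_0>0$, the function $\log\Pr[\Hole(r)]$ is concave in $\log r$.
\end{theorem}

\subsection{Some previously known results}
Sodin and Tsirelson \cite{ST} found the order of the logarithm of the hole probability for the Gaussian entire function with $a_n=1/\sqrt{n!}$. Their lower bound on the probability comes from making the constant term dominate. Nishry \cite{Nishry} found the asymptotics for general Gaussian entire functions, outside an exceptional set of radii.

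In the disk, Peres and Vir\'ag \cite{PV} proved that the zeros are determinantal when $a_n\equiv1$. This gives $-\log\Pr[\Hole(r)]\sim\pi^2/(12(1-r))$. Buckley, Nishry, Peled and Sodin \cite{BNPS} treated the hyperbolic GAFs, for which $a_n^2\asymp n^{L-1}$. They found the asymptotics for $L>1$ and the order of magnitude for $0<L<1$. These results concern regular sequences with $\sum a_n^2=\infty$. The classical theory of the values of random series in the disk also assumes $\sum a_n^2=\infty$; see \cite[Chapter 13]{Kahane} and \cite{NNS}.

Theorem \ref{thm:hole} does not extend to all GAFs, since $M(r)^2\asymp\frac1{1-r}\log\frac1{1-r}$ when $a_n\equiv1$. For sequences outside $\ell^2$ we obtain the bounds \eqref{eq:general} below, but we do not determine the exponent.

\subsection{Outline of the argument}
The difficulty in Theorem \ref{thm:cover} is that $M(r)$ may be the sum of small contributions from many scales. The function might then reach its large values along thin channels that miss $w$. We exclude this by steering toward $w$ one scale at a time, as Weiss and Weiss \cite{WW} did for lacunary series.

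Steering makes progress when each step is small compared with the remaining distance to $w$. For a function that omits $w$, an inequality of Glaeser type \cite{Glaeser} bounds the steps in terms of this distance, but not by a small multiple of it. We gain the missing small factor from Berndtsson's theorem on Bergman kernels \cite{Ber06}. It lets us shrink the steps, while keeping the bound they satisfied before shrinking, with no loss of probability. We then show by Gaussian comparison that the steered function travels farther than its initial distance from $w$, which is a contradiction.

\subsection*{Organization}
Section \ref{sec:prelim} collects background. Section \ref{sec:convex} proves Theorem \ref{thm:convex}. Section \ref{sec:blocks} contains estimates for Gaussian sums over narrow blocks of frequencies. In Section \ref{sec:cover} we prove Theorem \ref{thm:cover}, and in Section \ref{sec:hole} we deduce Theorem \ref{thm:hole} and Corollary \ref{cor:round}.

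\subsection*{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write $\gamma$ for the law of $(\xi_1,\dots,\xi_N)$ on $\C^N$, and $\T=\R/\Z$. A polynomial is \emph{zero-free} if it has no zero in the closed unit disk, and $\|\cdot\|$ is the maximum norm on that disk. We set $e(t)=e^{2\pi it}$. For a polynomial $P$ and $\Im t\ge0$ we abbreviate $P(e(t))$ to $P(t)$, and then $P'$ is the derivative in $t$.

\section{Preliminaries}\label{sec:prelim}

Let $h=\sum_{n=1}^Na_n\xi_nz^n$ and $\sigma^2=\sum_{n=1}^N a_n^2$. We use two standard facts without further comment \cite{LT}. By the \emph{contraction principle}, $\E\|h\|$ does not increase when some of the $a_n$ are decreased. By \emph{Gaussian concentration}, if $F$ is $L$--Lipschitz on $\C^N$, then $F(\xi)-\E F(\xi)$ and its negative each exceed $u>0$ with probability at most $e^{-u^2/L^2}$. Note that $\|h\|$ is $\sigma$--Lipschitz in $\xi$.

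We need Talagrand's transportation inequality in its triangular form.

\begin{exttheorem}[\cite{Tal}; see also \cite{BKM}]\label{thm:transport}
Let $E\subset\C^N$ be a Borel set with $\gamma(E)>0$. There is a Borel map $\Theta:\C^N\to\C^N$, whose $n$-th coordinate depends only on the first $n$ variables, such that $\Theta(\xi)$ has law $\gamma(\,\cdot\mid E)$ and
\[
 \E|\Theta(\xi)-\xi|^2\le\log(1/\gamma(E)).
\]
\end{exttheorem}

We also need the Sudakov--Fernique inequality with a drift.

\begin{exttheorem}[see \cite{Chatterjee}]\label{thm:SF}
Let $X,X'$ be centered real Gaussian processes on a finite set, with $\E(X_s-X_t)^2\ge\E(X'_s-X'_t)^2$ for all $s,t$. Then $\E\max_t(m_t+X_t)\ge\E\max_t(m_t+X'_t)$ for all real numbers $m_t$.
\end{exttheorem}

\begin{lemma}\label{lem:maximizer}
Consider a sequence of Gaussian polynomials $h$ as above, with $m=\E\|h\|\le1$ and $\sigma\to0$. If $T\in\T$ maximizes $\Re h$, then $h(T)-m\to0$ in probability.
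\end{lemma}
\begin{proof}
Fix $q\ge3$ and let $X_j=\max_{t\in\T}\Re(e(j/q)h(t))$ for $1\le j\le q$. These variables have the same law, they are $\sigma$--Lipschitz in $\xi$, and $\max_jX_j\ge\cos(\pi/q)\|h\|$. Hence $\E X_q\ge m\cos(\pi/q)-Cq\sigma$. Since $q$ is arbitrary, $\Re h(T)\ge m-o(1)$ in probability. Also $|h(T)|\le\|h\|\le m+o(1)$ in probability, and the two bounds give the claim.
\end{proof}

\begin{lemma}\label{lem:glaeser}
Let $f$ be analytic and without zeros in $\{|z-z_0|<\rho\}$, and suppose $|f-f(z_0)|\le b$ there. Then
\[
 |f(z_0)|\,\Bigl|\frac{\rho f'(z_0)}{f(z_0)}\Bigr|^3\le54\,b .
\]
\end{lemma}
\begin{proof}
If $b\le|f(z_0)|$, use Cauchy's estimate $\rho|f'(z_0)|\le b$. Otherwise apply Cauchy's estimate to a branch of $f^{1/3}$, which is bounded by $(2b)^{1/3}$.
\end{proof}

\section{Convexity of the hole probability}\label{sec:convex}

For an open set $\Dom\subset\C^l\times\C^N$ and $\zeta\in\C^l$, let $\Dom_\zeta=\{x:(\zeta,x)\in\Dom\}$. The weighted Bergman kernel of this slice on the diagonal is
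\[
 K_\zeta(x)=\sup\Bigl\{|u(x)|^2:\ u\text{ holomorphic on }\Dom_\zeta,\ \int_{\Dom_\zeta}|u|^2\,d\gamma\le1\Bigr\}.
\]

\begin{exttheorem}[{Berndtsson \cite[Theorem 1.1]{Ber06}}]\label{thm:bern}
If $\Dom$ is a pseudoconvex domain, then $\log K_\zeta(x)$ is plurisubharmonic on $\Dom$, or identically $-\infty$.
\end{exttheorem}

The next statement is a form of the complex Pr\'ekopa theorem of \cite{Ber98}.

\begin{proposition}\label{prop:prekopa}
Let $\Dom$ be an open pseudoconvex set containing $\C^l\times\{0\}$. Suppose there are positive integers $\nu_j$ such that every slice is mapped into itself by $x\mapsto\lambda\cdot x=(\lambda^{\nu_j}x_j)_j$, for all $|\lambda|\le1$. Suppose also that $\gamma(\Dom_\zeta)$ depends only on $|\zeta_1|,\dots,|\zeta_l|$. Then $\gamma(\Dom_\zeta)$ is nonincreasing in each $|\zeta_j|$ and log-concave in $(\log|\zeta_j|)_j$.
\end{proposition}
\begin{proof}
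The hypotheses imply that $\Dom$ is connected. If $u$ is holomorphic on $\Dom_\zeta$ and $x\in\Dom_\zeta$, then $\lambda\mapsto u(\lambda\cdot x)$ is holomorphic on the closed unit disk. Thus
\[
 |u(0)|^2\le\int_0^1|u(e(t)\cdot x)|^2\,dt .
\]
Both $\Dom_\zeta$ and $\gamma$ are invariant under $x\mapsto e(t)\cdot x$. Integrating over $x$ gives $|u(0)|^2\gamma(\Dom_\zeta)\le\int_{\Dom_\zeta}|u|^2d\gamma$, with equality for constants. So $K_\zeta(0)=1/\gamma(\Dom_\zeta)$, and by Theorem \ref{thm:bern} the function $-\log\gamma(\Dom_\zeta)$ is plurisubharmonic on $\C^l$. A plurisubharmonic function on $\C^l$ that depends only on the moduli of the variables is nondecreasing in each modulus and convex in their logarithms.
\end{proof}

Our pseudoconvex sets arise as follows. Let $f_{\zeta,x}(z)$ be a polynomial in $(\zeta,x,z)$. The set of $(\zeta,x)$ for which $f_{\zeta,x}$ is zero-free is open. It is pseudoconvex, because $\max_{|z|\le1}1/|f_{\zeta,x}(z)|$ is continuous and plurisubharmonic on it and tends to infinity at its boundary. Pseudoconvexity is preserved under finite intersections, and under passing to a strict sublevel set of a continuous plurisubharmonic function. We always take $\nu_j$ to be the frequency of the coefficient $x_j$, so that $x\mapsto\lambda\cdot x$ replaces $f(z)$ by $f(\lambda z)$.

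\begin{lemma}\label{lem:monotone}
For $w\ne0$, the probability that $w-\sum_{n=1}^Na_n\xi_nz^n$ is zero-free is nonincreasing in each $a_n$ and log-concave in $(\log a_n)_n$. It depends on $w$ only through $|w|$, and it is nondecreasing in $|w|$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:prekopa} with $f_{\zeta,x}(z)=w-\sum\zeta_nx_nz^n$. For the last sentence, divide by $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The image of the unit circle under $G-G(0)$ has zero area, and $G(0)$ is independent of it and has a density. So almost surely $G$ has no zero on the unit circle. By Hurwitz's theorem, $\mathcal P(a)$ is then the limit of the hole probabilities of the Taylor polynomials, and we may assume that $a$ and $b$ are finitely supported.

Part (i) follows from Lemma \ref{lem:monotone} by conditioning on $\xi_0$. For part (ii), we may by (i) delete from both sequences every index with $a_nb_n=0$. Let $q(u)$ be the probability that $1-\sum e^{u_n}\xi_nz^n$ is zero-free. The variable $\log|\xi_0|$ has the log-concave density $2\exp(2v-e^{2v})$, and
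\[
 \mathcal P(a)=\int_\R q\bigl((\log a_n-\log a_0-v)_{n\ge1}\bigr)\,2\exp(2v-e^{2v})\,dv .
\]
The integrand is jointly log-concave in $v$ and $(\log a_n)_{n\ge0}$, so Pr\'ekopa's theorem gives (ii). For the last assertion, apply (ii) to the sequences $(a_nr^n)$.
\end{proof}

\section{Gaussian sums over narrow blocks}\label{sec:blocks}

Fix $R\ge2$ and positive reals $n_1,\dots,n_K$ with $n_{k+1}\ge Rn_k$. Let
\[
 Y_k(t)=\sum_{n\in\Lambda_k}a_n\xi_ne(nt),\qquad \Lambda_k\subset\bigl[n_k,(1+1/R)n_k\bigr),
\]
where $\sigma_k^2=\sum_{n\in\Lambda_k}a_n^2>0$. Let $\sigma$ be any number with $\sigma^2\ge\sum\sigma_k^2$, and put
\[
 \varrho_k(t)=\sigma_k^{-2}\Bigl|\sum_{n\in\Lambda_k}a_n^2e(nt)\Bigr|.
\]
The quantities $1-\varrho_k^2$ measure how much the blocks vary when their phases are ignored. They are used for the same purpose in the estimate of Sledd's norm in \cite[Section 4]{NP}.

Using new independent standard complex Gaussians $\xi_{n,n'}$, define
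\[
 Z=\sum_kZ_k,\qquad Z_k(t)=\sigma_k^{-1}\Re\sum_{n,n'\in\Lambda_k}a_na_{n'}\xi_{n,n'}\,e((n-n')t).
\]
The $Z_k$ are independent and stationary, and
\[
 \E(Z_k(s)-Z_k(t))^2=\sigma_k^2\bigl(1-\varrho_k(s-t)^2\bigr)=:d_k(s,t)^2 .
\]
Let $d^2=\sum_k d_k^2$. For closed $A\subset\T$ let $\Gamma(A)=\E\max_AZ$, with $\Gamma(\emptyset)=0$. All estimates in this section are in terms of
\[
 \M=\sum_k\sigma_k+\Gamma(\T).
\]

\subsection{Upper bounds}
A seminorm $N$ on the polynomials with spectrum in $\Lambda_k$ has \emph{weight at most $\kappa$} if
\[
 N(P)=\int\Bigl|\sum_{n}\mu_n\widehat P(n)\Bigr|\,d\nu(\mu),\qquad\int\max_n|\mu_n|\,d\nu(\mu)\le\kappa,
\]
for some measure $\nu$ on the multipliers $\mu\in\C^{\Lambda_k}$. Weights add when seminorms are added.

\begin{lemma}\label{lem:upper}
Suppose each $N_k$ has weight at most $\kappa$, and let $V(t)=\sum_kN_k(Y_k(t+\cdot))$. Then $\E\max_\T V\le C\kappa\M$, and $\max_\T V\le C\kappa\M$ with probability at least $1-e^{-\M^2/\sigma^2}$.
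\end{lemma}
\begin{proof}
Let $V_k(t)$ be the $k$-th summand. Its mean does not depend on $t$ and is at most $\kappa\sigma_k$. Given $s$ and $t$, choose $|\omega|=1$ so that
\[
 \sum_{n\in\Lambda_k}a_n^2|e(nt)-\omega e(ns)|^2=2\sigma_k^2(1-\varrho_k(s-t))\le2d_k(s,t)^2 .
\]
We have $|V_k(t)-V_k(s)|\le N_k(Y_k(t+\cdot)-\omega Y_k(s+\cdot))$. By Minkowski's inequality, the right side has subgaussian norm at most $C\kappa d_k(s,t)$. The differences $V_k(t)-V_k(s)$ are independent and centered, so $V(t)-V(s)$ has subgaussian norm at most $C\kappa d(s,t)$.

Dudley's bound for $V$ and Fernique's converse for the stationary process $Z$ (see \cite{LT}) now give $\E\max_t(V(t)-V(0))\le C\kappa\Gamma(\T)$. This proves the first claim. The second follows because $\max V$ is $\kappa\sigma$--Lipschitz in $\xi$.
\end{proof}

Write $S_k=Y_1+\dots+Y_k$, with $S_0=0$, and $h_1=S_K$. Taking $N_k(P)=|P(0)|$, where $0$ is the value of the variable $t$, gives
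\begin{equation}\label{eq:Mlower}
 \E\|h_1\|\le C\M .
\end{equation}
Let $U_k$ be the disk $\{s\in\C:|s-i/n_k|<1/(2n_k)\}$. For real $t$ define
\begin{align*}
 b_k(t)&=|Y_k(t)|+|h_1(t+i/n_k)-S_{k-1}(t)|+\sup_{s\in U_k}|h_1(t+s)-h_1(t+i/n_k)|,\\
 e_k(t)&=\Bigl|Y_k(t)-\frac{e^{2\pi}}{2\pi in_k}h_1'(t+i/n_k)\Bigr|+\sum_{j<k}\ \max_{s\in\R,\,|s|\le2/n_k}|Y_j(t+s)-Y_j(t)| .
\end{align*}

\begin{corollary}\label{cor:be}
With probability at least $1-2e^{-\M^2/\sigma^2}$, for all real $t$,
\begin{equation}\label{eq:be}
 \sum_kb_k(t)\le C\M,\qquad\sum_ke_k(t)\le C\M/R .
\end{equation}
\end{corollary}
\begin{proof}
Split $h_1$ into its blocks. By Cauchy's formula, the oscillation of $Y_j(t+\cdot)$ on $U_k$ is at most $C/n_k$ times the mean of $|Y_j'(t+\cdot)|$ on the concentric circle of radius $3/(4n_k)$. On that circle $\Im s\ge1/(4n_k)$. The maximum in $e_k$ is at most the integral of $|Y_j'(t+s)|$ over $|s|\le2/n_k$.

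Put $x=n_j/n_k$. Inspecting the multipliers shows that the contribution of $Y_j$ to $b_k$ or to $e_k$ is bounded by a seminorm of $Y_j(t+\cdot)$ of weight at most $C\min(x,1/x)$. The contribution of $Y_k$ to $e_k$ has weight at most $C/R$, because
\[
 \bigl|1-(n/n_k)e^{-2\pi(n/n_k-1)}\bigr|\le C/R,\qquad n\in\Lambda_k .
\]
Summing over $k$ for fixed $j$ gives total weights $C$ and $C/R$. Now apply Lemma \ref{lem:upper}.
\end{proof}

\subsection{Lower bounds with prescribed directions}
A \emph{path} is a sequence of reals $t_0,\dots,t_K$ with $|t_k-t_{k-1}|\le1/n_k$. Given functions $\omega_k:\T\to\{|\omega|=1\}$, the \emph{gain} of the path is
\[
 \sum_{k=1}^K\Re\bigl(\overline{\omega_k(t_{k-1})}\,Y_k(t_k)\bigr).
\]

\begin{lemma}\label{lem:gain}
Suppose that each $\omega_k$ is a measurable function of $t$ and of the coefficients of $Y_1,\dots,Y_{k-1}$. Let $A\subset\T$ be closed and nonempty. Then the supremum of the expected gain, over random paths starting in $A$, is at least $\frac16(\Gamma(A)+\sum_k\sigma_k)$.
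\end{lemma}
\begin{proof}
First use constant paths in a finite set $A'\subset A$. Let $X_k(t)=\Re(\overline{\omega_k(t)}Y_k(t))$. Given the earlier blocks, $X_k$ is a centered Gaussian process with variance $\sigma_k^2/2$ and covariance at most $\sigma_k^2\varrho_k(s-t)/2$. Its increments therefore have variance at least
\[
 \sigma_k^2(1-\varrho_k(s-t))\ge d_k(s,t)^2/2 .
\]
For $k=K,K-1,\dots,1$ in turn, condition on $Y_1,\dots,Y_{k-1}$ and $Z_{k+1},\dots,Z_K$, and use Theorem \ref{thm:SF} to replace $X_k$ by $Z_k/2$. This gives $\E\max_{A'}\sum_kX_k\ge\Gamma(A')/2$. As $Z$ is continuous, the supremum in the lemma is at least $\Gamma(A)/2$.

Next fix $t_0\in A$, and choose $t_k\in\{t_{k-1},\,t_{k-1}+1/(2n_k)\}$ to maximize the $k$-th term of the gain. Given the earlier blocks, the two candidate values are centered and jointly Gaussian. Their difference has variance
\[
 \frac12\sum_{n\in\Lambda_k}a_n^2\,|1-e^{\pi in/n_k}|^2\ge\sigma_k^2 .
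\]
So their maximum has mean at least $\sigma_k/\sqrt{2\pi}$, and the expected gain is at least $\frac13\sum\sigma_k$. Averaging the two bounds proves the lemma.
\end{proof}

\subsection{Room near a noisy maximizer}
We will take $A$ to be a set on which another Gaussian polynomial is close to its maximum. The next lemma shows that such a set is still large from the point of view of $Z$. Its proof bounds a Gaussian supremum from below by mutual information, an idea that appears in the work of Liu \cite{Liu} and Zadik \cite{Zadik}.

\begin{lemma}\label{lem:room}
Let $0<\delta<1$ and $g=\sqrt{1-\delta}\,g'+\sqrt\delta\,g''$, where $g',g''$ have law $\gamma$. Let $T$ be uniform on $\T$, and suppose that $g''$ is independent of $(g',T)$. If $A$ is a closed subset of $\T$ depending measurably on $g$, then
\[
 \E\,\Gamma(A)\ge\bigl(c\delta-\Pr[T\notin A]\bigr)\Gamma(\T)-C\sigma .
\]
\end{lemma}
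\begin{proof}
Write $Z(t)=\langle\ell_t,\eta\rangle$, where $\eta$ is a standard real Gaussian vector independent of everything else. Then $|\ell_s-\ell_t|=d(s,t)\le\sigma$ and $|\ell_t|\le\sigma$.

For now let $T$ be any random point independent of $\eta$. For $s\ge0$ put $O_s=s\ell_T+\eta$. Let $I(s)=I(T;O_s)$ be the mutual information, and let $\mmse(s)=\E|\ell_T-\E[\ell_T\mid O_s]|^2$. By \cite{GSV}, $I'(s)=s\,\mmse(s)$. In particular $I(s)\le s^2\sigma^2/2$.

\emph{Step 1: if $T$ takes values in a fixed closed set $B$, then}
\begin{equation}\label{eq:area}
 \Gamma(B)\ge\frac12\int_0^\infty\frac{I(s)}{s^2}\,ds .
\end{equation}
Consider the nonnegative convex function
\[
 \Psi(s)=\E\max_{t\in B}\Bigl(\langle\eta,\ell_t-\ell_T\rangle-\frac s2|\ell_t-\ell_T|^2\Bigr),
\]
for which $\Psi(0)=\Gamma(B)$. For $s>0$, a maximizer $\hat t$ is a point of $B$ that minimizes $|O_s-s\ell_t|$, so it can be chosen as a function of $O_s$. Hence for almost every $s$,
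\[
 -\Psi'(s)=\tfrac12\E|\ell_{\hat t}-\ell_T|^2\ge\tfrac12\mmse(s)=I'(s)/(2s).
\]
Integration by parts gives \eqref{eq:area}.

\emph{Step 2: if $T$ is uniform on $\T$, then}
\begin{equation}\label{eq:fano}
 \int_0^\infty\frac{I(s)}{s^2}\,ds\ge c\,\Gamma(\T)-C\sigma .
\end{equation}
Let $e^{-H(\rho)}$ be the measure of a closed $d$--ball of radius $\rho$, and suppose $H(2\rho)\ge3$. By Fano's inequality, any estimator based on $O_s$ is within $\rho$ of $\ell_T$ with probability at most $(I(s)+\log2)/H(2\rho)$. So if $I(s)\le H(2\rho)/4$, then $\mmse\ge\rho^2/2$ on $[0,s]$. It follows that in all cases
\[
 I(s)\ge\tfrac14\min\bigl(H(2\rho),s^2\rho^2\bigr).
\]
Thus $I(s)/s^2\ge\rho^2/4$ on an interval of length $\sqrt{H(2\rho)}/\rho$. Integrating over the levels $\rho^2/4$, the left side of \eqref{eq:fano} is at least
\[
 \frac12\int_{\{H(2\rho)\ge3\}}\sqrt{H(2\rho)}\,d\rho .
\]
Dudley's bound $\Gamma(\T)\le C\int_0^\sigma\sqrt{H(\rho)}\,d\rho$ now gives \eqref{eq:fano}.

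\emph{Step 3.} Return to the setting of the lemma. The map from the law of $g'$ to the law of $g$ is an Ornstein--Uhlenbeck step. By the logarithmic Sobolev inequality \cite{Gross}, it contracts entropy relative to $\gamma$ by the factor $1-\delta$. Applying this conditionally on $O_s$ gives
\[
 I(g;O_s)\le(1-\delta)I(g';O_s)\le(1-\delta)I(s).
\]
Since $O_s$ and $g$ are independent given $T$,
\[
 I(T;O_s\mid g)=I(s)-I(g;O_s)\ge\delta I(s).
\]
Let $J$ be the indicator of $\{T\in A\}$. As $I(J;O_s\mid g)\le\min(\log2,I(s))$, we get
\[
 I(T;O_s\mid g,J)\ge\delta I(s)-\min(1,s^2\sigma^2).
\]
Apply \eqref{eq:area} conditionally on $(g,J)$, with $B=A$ if $J=1$ and $B=\T$ if $J=0$. Taking expectations,
\[
 \E\,\Gamma(A)+\Pr[T\notin A]\,\Gamma(\T)\ge\frac\delta2\int_0^\infty\frac{I(s)}{s^2}\,ds-\sigma .
\]
The lemma follows from \eqref{eq:fano}.
\end{proof}

\section{Proof of the covering theorem}\label{sec:cover}

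By rescaling we may take $r=1$. If $G-G(0)$ omits $w$ on the closed unit disk, then so do all its Taylor polynomials of large degree, and their expected maxima converge to $M(1)$. By Fatou's lemma it is enough to prove Theorem \ref{thm:cover} for polynomials, for every $\eps$.

Suppose that it fails for some $\eps$. Then there is a sequence of Gaussian polynomials $h=\sum_{n\ge1}a_n\xi_nz^n$ with $\E\|h\|=1$, and of points of modulus at most $1-\eps$, such that the probabilities $p$ of omitting these points satisfy
\begin{equation}\label{eq:contra}
 \sigma\to0,\qquad\sigma^2\log(1/p)\to0 .
\end{equation}
We suppress the index of the sequence, and $o(1)$ refers to the limit along it. Three consequences will be used.
\begin{enumerate}
\item[(a)] By Lemma \ref{lem:monotone}, if we delete any terms of $h$, the remaining polynomial omits any given $w\ge1-\eps$ with probability at least $p$.
\item[(b)] For every fixed $\beta>0$ we have $e^{-\beta/\sigma^2}=o(p^2)$.
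\item[(c)] Let $\gamma(E)\ge p^2/2$, and let $\xi^*=\Theta(\xi)\in E$ be given by Theorem \ref{thm:transport}, with the coordinates ordered by frequency. Then $\Delta=|\xi^*-\xi|$ satisfies $\sigma\,\E\Delta\to0$.
\end{enumerate}
A star on a polynomial means that it is formed with $\xi^*$ in place of $\xi$. Note that $\|h^*-h\|\le\sigma\Delta$.

The function $\psi(y)=\E\max_{t\in\T}|h(t+iy)|$ is continuous and decreases from $1$ to $0$. Choose $y_0>y_1>0$ with
\[
 \psi(y_0)=1-\eps/2,\qquad\psi(y_1)=1-\eps/4 .
\]
Passing to a subsequence, either $y_0/y_1$ is bounded or it tends to infinity.

\subsection{The case of boundedly many scales}
Suppose that $y_0/y_1$ is bounded. Let $w=\psi(y_1)$, and apply (c) to the event that $w-h$ is zero-free. By concentration and Lemma \ref{lem:maximizer}, the following hold with probability tending to one: $\|h^*\|\le2$; $|h^*|\le\psi(y_0)+o(1)$ on the line $\Im t=y_0$; and there is a real $T$ with $h^*(T+iy_1)=w+o(1)$.

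The function $u=\log(3/|w-h^*|)$ is then nonnegative and harmonic in the upper half-plane. Harnack's inequality gives
\[
 u(T+iy_0)\ge\frac{y_1}{y_0}\,u(T+iy_1)\to\infty .
\]
So $h^*(T+iy_0)=w+o(1)$. This is impossible, because $w=\psi(y_0)+\eps/4$.

\subsection{The case of many scales: head and tail}
From now on $y_0/y_1\to\infty$. Put
\[
 N_0=(y_0y_1)^{-1/2},\qquad N_1=\frac{\eps}{16\pi y_1},
\]
so that $N_0y_0\to\infty$ and $N_0/N_1\to0$. Let the \emph{head} $h_0$ consist of the terms of $h$ with $n\le N_0$. By contraction,
\[
 1\ge m_0:=\E\|h_0\|\ge\psi(y_0)-e^{-2\pi N_0y_0}=1-\eps/2-o(1).
\]
Again by contraction, the terms with $n<N_1$ have expected norm at most $e^{\eps/8}\psi(y_1)\le1-\eps/16$. So the terms with $n\ge N_1$ have expected norm at least $\eps/16$.

Let $\delta=\eps/4$. Let $R\ge2$ be a large number depending only on $\eps$, to be fixed at the end. Put $q=1+1/R$, and let $Q$ be the least integer with $q^Q\ge R$. Divide $[N_1,\infty)$ into the intervals $[N_1q^j,N_1q^{j+1})$, and group these by the residue of $j$ modulo $Q$. For one of the groups, the corresponding part $h_1$ of $h$ satisfies $\E\|h_1\|\ge\eps/(16Q)$. We call $h_1$ the \emph{tail}, and we delete all terms of $h$ outside the head and the tail.

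The tail is a sum $\sum_kY_k$ as in Section \ref{sec:blocks}, with $n_1\ge N_1$. By \eqref{eq:Mlower}, $\M\ge\mu_0$ for some $\mu_0=\mu_0(\eps,R)>0$. Define the constants
\begin{equation}\label{eq:theta}
 \theta=\min\bigl(R^{-10},(\mu_0/R)^2\bigr),\qquad\upsilon=\theta^{3/2}.
\end{equation}
Set
\[
 w=\sqrt{1-\delta}\,m_0+\upsilon,\qquad f_0=w-h_0,\qquad f_\zeta=f_0-\zeta h_1\quad(\zeta\in\C).
\]
Eventually $1-\eps\le w\le2$, so $f_1$ is zero-free with probability at least $p$. The constants $c,C$ below do not depend on $\eps$ or $R$. Since $\M\ge\mu_0$, any term that is $o(1)$ is eventually smaller than $\theta\M/R$.

Let $\mathcal G$ be the event that $\|h_0\|\le2$, $\|h_1\|\le2$, and \eqref{eq:be} holds. By concentration, Corollary \ref{cor:be} and (b), its complement has probability $o(p^2)$. On $\mathcal G$, Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
 |f_0'(t)|\le CN_0\quad\text{for }\Im t\ge0 .
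\end{equation}
We note also that $\sum_kN_0/n_k=o(1)$.

\subsection{Shrinking the steps}
Let $W=h_1'f_0-h_1f_0'$. When $f_0$ and $f_\zeta$ are zero-free, define
\[
 B_\zeta(t)=\sum_k\frac1{n_k^3}\,\biggl|\frac{W^3}{f_\zeta^2f_0^2}(t+i/n_k)\biggr| .
\]
The numerator does not contain $\zeta$. This is what makes the following proposition useful for small $\zeta$.

\begin{proposition}\label{prop:shrink}
There is an absolute constant $C_1$ such that, eventually, the following event $E$ has probability at least $p^2/2$: $\mathcal G$ holds, $f_0$ and $f_\theta$ are zero-free, and $B_\theta(t)<C_1\M$ for all real $t$.
\end{proposition}
\begin{proof}
Let $\tilde h_1$ be an independent copy of $h_1$. Consider the event that $f_1$ and $f_0-\zeta\tilde h_1$ are both zero-free. For $\zeta=1$ it has probability at least $p^2$, by conditioning on the head and using the Cauchy--Schwarz inequality. Proposition \ref{prop:prekopa} applies to this family of events, so we may take $\zeta=0$. Hence $f_0$ and $f_1$ are both zero-free with probability at least $p^2$.

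Suppose that they are, and that $\mathcal G$ holds. Then $|f_0|,|f_1|\le6$, and $W/(f_0f_1)=f_0'/f_0-f_1'/f_1$. The $k$-th term of $B_1(t)$ is therefore the value at $t+i/n_k$ of
\[
 |f_0|\,|f_1|\,\Bigl|\frac{f_0'}{n_kf_0}-\frac{f_1'}{n_kf_1}\Bigr|^3 .
\]
Apply Lemma \ref{lem:glaeser} to $f_0$ and to $f_1$ in the disk $t+U_k$. By \eqref{eq:bernstein}, the $k$-th term is at most $C(b_k(t)+N_0/n_k)$. By \eqref{eq:be}, $\max_\T B_1<C_1\M$ for an absolute constant $C_1$.

Let $\Dom_\zeta$ be the set of values of $\xi$ for which $f_0$ and $f_\zeta$ are zero-free and $\max_\T B_\zeta<C_1\M$. We have just shown that $\gamma(\Dom_1)\ge(1-o(1))p^2$. We check the hypotheses of Proposition \ref{prop:prekopa}.
\begin{itemize}
\item $B_\zeta(t)$ is a sum of moduli of holomorphic functions of $(\zeta,\xi)$. So $\max_\T B_\zeta$ is continuous and plurisubharmonic, and $\Dom$ is open and pseudoconvex.
\item Each slice contains $\xi=0$, where $f_0=f_\zeta=w$ and $W=0$.
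\item $B_\zeta$ is a subharmonic function of $z=e(t)$ on the closed unit disk. By the maximum principle, each slice is preserved by $\xi\mapsto\lambda\cdot\xi$ for $|\lambda|\le1$.
\item Multiplying the tail coefficients by a unimodular constant preserves $\gamma$ and $|W|$. So $\gamma(\Dom_\zeta)$ depends only on $|\zeta|$.
\end{itemize}
Consequently $\gamma(\Dom_\theta)\ge\gamma(\Dom_1)$. The event $E=\Dom_\theta\cap\mathcal G$ thus has probability at least $(1-o(1))p^2$.
\end{proof}

\subsection{No path has a large gain}
Let $F_k=f_0-\theta S_k$, and define
\begin{equation}\label{eq:omega}
 \omega_k(t)=\frac{F_{k-1}(t)}{|F_{k-1}(t)|},\qquad A=\{t\in\T:|f_0(t)-\upsilon|\le\upsilon/2\},
\end{equation}
with $\omega_k(t)=1$ where $F_{k-1}(t)=0$. The next statement is deterministic.

\begin{proposition}\label{prop:path}
Eventually, on the event $E$, every path that starts in $A$ has gain at most $C\M/R$.
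\end{proposition}
\begin{proof}
Let $t=t_K$, so that $|t_{k-1}-t|\le2/n_k$ for every $k$. Write $b_k=b_k(t)$ and $e_k=e_k(t)$, with $e_{K+1}=0$. Put
\[
 P_k=F_{k-1}(t_{k-1}),\qquad D_k=Y_k(t_k),\qquad z_k=t+i/n_k .
\]
By the definitions of $b_k$ and $e_k$, and by \eqref{eq:bernstein},
\begin{gather}
 |D_k-Y_k(t)|\le e_{k+1},\qquad|F_k(t_k)-(P_k-\theta D_k)|\le2\theta e_k+CN_0/n_k,\label{eq:move}\\
 |f_\theta(z_k)-P_k|\le\theta(b_k+e_k)+CN_0/n_k .\label{eq:inside}
\end{gather}
In particular $\sum_k|D_k|\le C\M$.

For complex numbers $P=|P|\omega$ and $D$, with $|\omega|=1$, we have
\[
 |P-D|\le|P|-\Re(\bar\omega D)+\min\bigl(2|D|,\ |D|^2/(2|P|)\bigr).
\]
Call $k$ \emph{bad} if $|P_k|<R\theta|D_k|$. Apply the last inequality to $P_k$ and $\theta D_k$. For $k$ not bad, the minimum is at most $\theta|D_k|/R$. Summing over $k$, and using \eqref{eq:move} and \eqref{eq:be}, we obtain
\[
 0\le|F_K(t_K)|\le|f_0(t_0)|-\theta\cdot\text{gain}+2\theta\sum_{k\text{ bad}}|D_k|+C\theta\M/R .
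\]
By \eqref{eq:theta}, $|f_0(t_0)|\le2\theta^{3/2}\le2\theta\M/R$. So it remains to show that
\begin{equation}\label{eq:bad}
 \sum_{k\text{ bad}}|D_k|\le C\M/R .
\end{equation}

By \eqref{eq:inside} and the definition of a bad index,
\[
 \sum_{k\text{ bad}}|f_\theta(z_k)|\le CR\theta\M .
\]
Since $t_0\in A$ and $|z_k-t_0|\le3/n_1$, \eqref{eq:bernstein} shows that eventually $|f_0(z_k)|\ge\upsilon/4$ for all $k$. Let $\beta_k$ be the $k$-th term of $B_\theta(t)$. Then
\[
 \frac{|W(z_k)|}{n_k|f_0(z_k)|}=\beta_k^{1/3}\,|f_\theta(z_k)|^{2/3}\,|f_0(z_k)|^{-1/3}.
\]
H\"older's inequality and \eqref{eq:theta} give
\[
 \sum_{k\text{ bad}}\frac{|W(z_k)|}{n_k|f_0(z_k)|}\le C\M^{1/3}(R\theta\M)^{2/3}\upsilon^{-1/3}=C\M R^{2/3}\theta^{1/6}\le C\M/R .
\]
Now $W/f_0=h_1'-h_1f_0'/f_0$, and the second term is at most $CN_0/\upsilon$ in modulus at $z_k$. Hence
\[
 \sum_{k\text{ bad}}|h_1'(z_k)|/n_k\le C\M/R .
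\]
Finally $|D_k|\le C|h_1'(z_k)|/n_k+e_k+e_{k+1}$, and \eqref{eq:bad} follows from \eqref{eq:be}.
\end{proof}

\subsection{Conclusion}
Apply (c) to the event $E$ of Proposition \ref{prop:shrink}. Let $\omega_k^*$ and $A^*$ be defined by \eqref{eq:omega}, with $\xi^*$ in place of $\xi$. Because $\Theta$ is triangular, $A^*$ depends only on the vector $g$ of head coordinates of $\xi$. Likewise, $\omega_k^*$ depends only on $g$ and on the coefficients of $Y_1,\dots,Y_{k-1}$.

Along any path,
\[
 \sum_k|Y_k^*(t_k)-Y_k(t_k)|\le\sigma\Delta
\]
by the Cauchy--Schwarz inequality. By Proposition \ref{prop:path}, the gain of a path starting in $A^*$, computed with the directions $\omega_k^*$ and the \emph{unconditioned} blocks $Y_k$, is therefore at most $C\M/R+\sigma\Delta$. Apply Lemma \ref{lem:gain} conditionally on $g$, and take expectations. This gives
\begin{equation}\label{eq:final}
 \E\,\Gamma(A^*)+\Pr[A^*\ne\emptyset]\sum_k\sigma_k\le C\M/R+o(1).
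\end{equation}

To bound the left side from below, realize $g$ as $\sqrt{1-\delta}\,g'+\sqrt\delta\,g''$, with $g',g''$ independent. Let $k'$ and $k''$ be the polynomials obtained from $h_0$ by using $g'$ and $g''$ in place of $g$. Let $T$ be a maximizer of $\Re k'$ on $\T$. To break ties, take an independent uniform $V\in\T$, apply a fixed measurable rule to $k'(V+\cdot)$, and add $V$ to the result. Then $T$ is uniform on $\T$, and $(g',T)$ is independent of $g''$.

By Lemma \ref{lem:maximizer}, $k'(T)-m_0\to0$ in probability. The variable $k''(T)$ is centered Gaussian with variance at most $\sigma^2$. Since also $\|h_0^*-h_0\|\le\sigma\Delta$, we have in probability
\[
 f_0^*(T)=w-\sqrt{1-\delta}\,m_0+o(1)=\upsilon+o(1).
\]
Thus $\Pr[T\in A^*]\to1$. By Lemma \ref{lem:room}, the left side of \eqref{eq:final} is at least $(c\delta-o(1))\M-o(1)$.

Since $\M\ge\mu_0$, we conclude that $c\delta\le C/R$, with absolute constants $c$ and $C$. This is false if $R$ was chosen to be a large enough multiple of $1/\delta$. The contradiction proves Theorem \ref{thm:cover}.\qed

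\section{The hole probability of an \texorpdfstring{$H^2$}{H2}--GAF}\label{sec:hole}

Write $M=M(r)$ and $\sigma=\sigma(r)$. By concentration, $\max_{|z|\le r}|G-G(0)|\le M+\sigma$ with probability at least $1/2$. This event is independent of $G(0)$, and $\Pr[|G(0)|>u]=e^{-u^2/a_0^2}$. Together with Theorem \ref{thm:cover}, applied conditionally on $G(0)$, this shows that for every nonconstant GAF with $a_0>0$ and every $\eps\in(0,1)$,
\begin{equation}\label{eq:general}
 \tfrac12\,e^{-(M+\sigma)^2/a_0^2}\le\Pr[\Hole(r)]\le e^{-(1-\eps)^2M^2/a_0^2}+C_\eps e^{-c_\eps M^2/\sigma^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
Here $\sigma$ is bounded. Also $M\to\infty$ as $r\to1$, since otherwise $G$ would be almost surely bounded. The left inequality in \eqref{eq:general} gives
\begin{equation}\label{eq:lower}
 \Pr[\Hole(r)]\ge\exp\bigl(-(1+o(1))M^2/a_0^2\bigr).
\end{equation}

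Fix $\eps\in(0,1/2)$, and choose $N$ so that $\sum_{n>N}a_n^2\le c_\eps a_0^2/3$. Deleting the terms with $1\le n\le N$ changes $M$ by at most $\sum_{n=1}^Na_n$, which is $o(M)$. Condition on $G(0)$, and suppose that $0<|G(0)|\le(1-2\eps)M$. On $\Hole(r)$, all Taylor polynomials of $G$ of large degree have no zero in $\{|z|\le r\}$. By Lemma \ref{lem:monotone}, deleting their terms with $1\le n\le N$ can only increase the probability of this. We then apply Theorem \ref{thm:cover} to the resulting polynomials and let the degree tend to infinity. For $r$ close to $1$ this gives
\begin{equation}\label{eq:small}
 \Pr\bigl[\Hole(r),\ |G(0)|\le(1-2\eps)M\bigr]\le C_\eps e^{-2M^2/a_0^2}.
\end{equation}
Hence
\[
 \Pr[\Hole(r)]\le e^{-(1-2\eps)^2M^2/a_0^2}+C_\eps e^{-2M^2/a_0^2}.
\]
As $\eps$ is arbitrary, this and \eqref{eq:lower} prove the asymptotic formula.

By \eqref{eq:lower}, the probability in \eqref{eq:small} is $o(\Pr[\Hole(r)])$. The same is true of $\Pr[|G(0)|>(1+\eps)M]=e^{-(1+\eps)^2M^2/a_0^2}$. This proves the conditional statement.
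\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:round}]
By Theorem \ref{thm:cover} and Fubini's theorem, the uncovered part of the disk of radius $M$ about $G(0)$ has expected area at most
\[
 \pi M^2\bigl(2\eps+C_\eps e^{-c_\eps M^2/\sigma^2}\bigr).
\]
Let $X=\max_{|z|\le r}|G-G(0)|$. The part of the image outside that disk has expected area at most $\pi\E(X^2-M^2)_+\le C(M\sigma+\sigma^2)$, by concentration. Let $M/\sigma\to\infty$, and then let $\eps\to0$.
\end{proof}

\begin{remark}
The constants in Theorem \ref{thm:cover} do not depend on the degree, so the theorem extends to Gaussian power series on polydisks of any dimension, with the same constants. Indeed, restrict a Gaussian polynomial in $z_1,\dots,z_m$ to the curve $z_j=z^{L^j}$. For large $L$ distinct monomials stay distinct, and as $L\to\infty$ the maximum on the curve tends to the maximum on the polydisk. Lemma \ref{lem:monotone} also holds in several variables, with $\nu_j$ the total degree of the $j$-th monomial. The proof above then gives Theorem \ref{thm:hole} for polydisks as well.
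\end{remark}

\begin{thebibliography}{BNPS18}

\bibitem[Ber98]{Ber98} B. Berndtsson, \emph{Prekopa's theorem and Kiselman's minimum principle for plurisubharmonic functions}, Math. Ann. 312 (1998), 785--792.

\bibitem[Ber06]{Ber06} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem[BKM05]{BKM} V. I. Bogachev, A. V. Kolesnikov and K. V. Medvedev, \emph{Triangular transformations of measures}, Sb. Math. 196 (2005), 309--335.

\bibitem[BNPS18]{BNPS} J. Buckley, A. Nishry, R. Peled and M. Sodin, \emph{Hole probability for zeroes of Gaussian Taylor series with finite radii of convergence}, Probab. Theory Related Fields 171 (2018), 377--430.

\bibitem[Cha05]{Chatterjee} S. Chatterjee, \emph{An error bound in the Sudakov--Fernique inequality}, arXiv:math/0510424.

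\bibitem[CFM04]{CFM} D. Cordero-Erausquin, M. Fradelizi and B. Maurey, \emph{The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems}, J. Funct. Anal. 214 (2004), 410--427.

\bibitem[Gla63]{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem[Gro75]{Gross} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem[GSV05]{GSV} D. Guo, S. Shamai and S. Verd\'u, \emph{Mutual information and minimum mean-square error in Gaussian channels}, IEEE Trans. Inform. Theory 51 (2005), 1261--1282.

\bibitem[Kah85]{Kahane} J.-P. Kahane, \emph{Some random series of functions}, 2nd ed., Cambridge University Press, 1985.

\bibitem[LT91]{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem[Liu25]{Liu} J. Liu, \emph{Simple and sharp generalization bounds via lifting}, preprint, 2025.

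\bibitem[MP81]{MP} M. B. Marcus and G. Pisier, \emph{Random Fourier series with applications to harmonic analysis}, Princeton University Press, 1981.

\bibitem[NNS16]{NNS} F. Nazarov, A. Nishry and M. Sodin, \emph{Distribution of zeroes of Rademacher Taylor series}, Ann. Fac. Sci. Toulouse Math. 25 (2016), 759--784.

\bibitem[Nis12]{Nishry} A. Nishry, \emph{Hole probability for entire functions represented by Gaussian Taylor series}, J. Anal. Math. 118 (2012), 493--507.

\bibitem[NP23]{NP} A. Nishry and E. Paquette, \emph{Gaussian analytic functions of bounded mean oscillation}, Anal. PDE 16 (2023), no. 1; arXiv:2002.00804.

\bibitem[PV05]{PV} Y. Peres and B. Vir\'ag, \emph{Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process}, Acta Math. 194 (2005), 1--35.

\bibitem[ST05]{ST} M. Sodin and B. Tsirelson, \emph{Random complex zeroes, III. Decay of the hole probability}, Israel J. Math. 147 (2005), 371--379.

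\bibitem[Tal96]{Tal} M. Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem[WW63]{WW} G. Weiss and M. Weiss, \emph{On the Picard property of lacunary power series}, Studia Math. 22 (1963), 221--245.

\bibitem[Zad26]{Zadik} I. Zadik, \emph{A Bayesian proof and interpretation of Talagrand's majorizing measure theorem}, preprint, 2026.

\end{thebibliography}

\end{document}
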